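# A short proof that a branchwise-real tree need not be gradable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adam-Day answered a question of Favre and Jonsson by constructing a branchwise-real tree order with no continuous grading. We give an example that is defined in one sentence: the order-copies of $[0,1)$ in the lexicographic plane, together with the empty set, ordered by end-extension. The verification takes less than a page and uses only Zorn's lemma and elementary properties of the real line. Independently, we prove Adam-Day's characterisation of continuous gradability with one explicit series.

## 1. Introduction

We work in ZFC and use the definitions of [1]. A *tree order* is a partial order with a least element, the *root*, in which every set ${\downarrow}x=\{y:y\le x\}$ is a chain. A *branch* is a maximal chain. A tree order is *branchwise-real* if every branch is order-isomorphic to a real interval and any two elements have a greatest lower bound.

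A *grading* is a real-valued function $f$ such that $x<y$ implies $f(x)<f(y)$. It is *continuous* if it maps each segment $[x,y]$ onto $[f(x),f(y)]$.

The continuously gradable branchwise-real tree orders are exactly the orders underlying rooted $\mathbb R$-trees. Favre and Jonsson [4, §3.1] asked whether a continuous grading always exists. The main theorem of [1] says that it does not.

**Theorem 1** (Adam-Day). *There is a branchwise-real tree order with no grading, and hence with no continuous grading.*

### Previous work

The proof in [1] is the simplest I know of in print. It has four stages.

1. The tree of injections from countable ordinals into $\omega$ is not a countable union of antichains (Laver; see [3]).
2. Inserting extra nodes turns it into a set-theoretic tree with countable branches and no grading (Baumgartner and Galvin; see [3]).
3. Each successor node is replaced by an interval, giving Jones's *road space* [5].
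4. The road space is shown to be branchwise-real, using a limit-preserving embedding of every countable ordinal into $\mathbb Q$.

The first two stages can be shortened by a theorem of Kurepa ([7]; see also [8, §1]). It says that for any linear order $L$, the well-ordered subsets of $L$, ordered by end-extension, admit no strictly increasing map into $L$. Taking $L=\mathbb R$ gives a suitable set-theoretic tree, but stages 3 and 4 remain.

A later, more elaborate construction [2] gives ungradable trees that are also rigid and uniformly branching. The question is also raised in Jonsson's notes [6, §2]. As I recall, those notes mention a privately communicated counterexample of Andreas Blass. I have not seen its details.

### What is new

The theorems here are Adam-Day's. The main contribution is the example in Section 2 and its direct verification.

We take the nodes of the tree to be copies of $[0,1)$. The predecessors of a node then form a real interval by definition, so neither a road space nor an embedding of ordinals is needed. One fact, that the union of a chain of nodes is a node, describes the branches, supplies the meets, and lets us apply Zorn's lemma.

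The final diagonal step adapts the idea behind Kurepa's theorem: extend a set by its own value under the supposed grading. We prove that step in full. No ordinals, set-theoretic trees or antichain decompositions appear in the proof, and none of the results cited above is used.

Section 3 gives a short proof of the characterisation theorem of [1]. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Order $\mathbb R^2$ lexicographically: $(s,t)<(s',t')$ if $s<s'$, or if $s=s'$ and $t<t'$. Call a subset of $\mathbb R^2$ a *track* if it is empty or order-isomorphic to $[0,1)$.

> Let $X$ be the set of all tracks, with $A\sqsubseteq B$ if $A$ is an initial segment of $B$.

The initial segments of $[0,1)$ with no largest element are the intervals $[0,t)$ for $0\le t\le 1$. Hence:

* **(a)** if $B$ is a nonempty track, then ${\downarrow}B\cong[0,1]$;
* **(b)** if $A\sqsubset B$ are tracks, then $B\setminus A\cong[0,1)$.

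In particular, $X$ is a tree order with root $\varnothing$.

**Step 1. The union $U$ of any chain $\mathcal C\subseteq X$ is a track, and is the least upper bound of $\mathcal C$.**

Every member of $\mathcal C$ is an initial segment of $U$, and $U$ is an initial segment of every upper bound of $\mathcal C$. So we need only show that $U$ is a track. We may assume that $\mathcal C$ is nonempty and has no largest member.

Every nonempty set of reals contains a cofinal sequence. It follows that $U$ contains a cofinal sequence $u_1,u_2,\dots$. Indeed, if there is a rightmost vertical line meeting $U$, take a sequence cofinal in the part of $U$ on that line. Otherwise, take points of $U$ whose first coordinates are cofinal among the first coordinates of $U$.

Put $A_0=\varnothing$, and choose $A_1\sqsubset A_2\sqsubset\cdots$ in $\mathcal C$ with $u_n\in A_n$. Then $U=\bigcup_n A_n$. By (b), $A_{n+1}\setminus A_n\cong[n,n+1)$ for every $n\ge0$. Putting these isomorphisms end to end gives $U\cong[0,\infty)\cong[0,1)$.

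**Step 2. $X$ is branchwise-real.**

A branch with union $U$ is contained in the chain ${\downarrow}U$, so it equals ${\downarrow}U$ by maximality. By (a), it is isomorphic to a real interval.

The common lower bounds of two tracks form a chain. By Step 1, its union is their greatest lower bound.

**Step 3. $X$ has no grading.**

Suppose that $f\colon X\to\mathbb R$ is a grading. Call a track $A$ *good* if
$$A\subseteq(-\infty,f(A))\times\mathbb R .$$
The empty track is good. The union $U$ of a chain of good tracks is good, because $f(A)\le f(U)$ for every $A$ in the chain. By Zorn's lemma there is a maximal good track $M$. Put
$$M'=M\cup\bigl(\{f(M)\}\times[0,1)\bigr).$$
The added segment lies to the right of $M$, so $M'$ is a track and $M\sqsubset M'$. Every point of $M'$ has first coordinate at most $f(M)$, and $f(M)<f(M')$. Thus $M'$ is good, contradicting the maximality of $M$. $\blacksquare$

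**Remark (cardinality).** The example in [1] has cardinality $\mathfrak c=2^{\aleph_0}$, a fact used in the later sections of that paper. To obtain the same size, keep only the tracks that meet countably many vertical lines.

This family is closed downwards and under the extension in Step 3. It is also closed under unions of chains, since Step 1 writes each such union as a countable one. So the proof applies unchanged.

To count the family, note that a track meets each vertical line in the range of a monotone function on a real interval. There are only $\mathfrak c$ such functions, since each is determined by its domain and its values at the rationals and at its countably many discontinuities. The family therefore has cardinality $\mathfrak c^{\aleph_0}=\mathfrak c$.

## 3. The characterisation of continuous gradability

A *well-stratified subtree* of a tree order is a subset that has a least element and in which the predecessors of each element are well-ordered.

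**Theorem 2** (Adam-Day [1, §4]). *For a branchwise-real tree order $Y$, the following are equivalent.*

1. *$Y$ has a continuous grading.*
2. *$Y$ has a grading.*
3. *Every well-stratified subtree of $Y$ has a grading.*

The proof in [1] first assembles a possibly discontinuous grading, then removes its jumps by a Zorn's lemma argument. We keep from [1] the decomposition of $Y$ into pieces of branches and the idea of sampling finitely many points from each piece. The new ingredient is the series $(*)$ below, which is continuous from the outset.

*Proof.* The implications $1\Rightarrow2\Rightarrow3$ are immediate. Assume 3.

**Coordinates.** Well-order the branches as $(B_\alpha)$, and put $F_\alpha=B_\alpha\setminus\bigcup_{\beta<\alpha}B_\beta$. These sets are disjoint and cover $Y$. Branches are closed downwards. Hence $F_\alpha$ is a final segment of $B_\alpha$, and the index of the piece containing $y$ is a nondecreasing function of $y$.

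Let $I$ be the set of $\alpha$ for which $F_\alpha$ has more than one point. For $\alpha\in I$, choose an isomorphism $\varphi_\alpha$ from $B_\alpha$ onto a bounded real interval, normalised so that $\varphi_\alpha(F_\alpha)$ has infimum $0$ and supremum $1$. Extend it to a nondecreasing function on $Y$ by
$$t_\alpha(y)=\sup\varphi_\alpha(B_\alpha\cap{\downarrow}y)\le 1 .$$

Each ${\downarrow}y$ is isomorphic to a compact real interval, and we give it the order topology. The function $t_\alpha$ maps the initial segment $B_\alpha\cap{\downarrow}y$ onto an interval, and maps the rest of ${\downarrow}y$ to the supremum of that interval. Its restriction to ${\downarrow}y$ is thus monotone with an interval as image, and so is continuous.

**Weights.** For $\alpha\in I$ and $n\ge1$, let $a_{\alpha,n}=\varphi_\alpha^{-1}(2^{-n})\in F_\alpha$. Let $T_n$ consist of the root and the points $a_{\alpha,n+1},a_{\alpha,n}$ for all $\alpha\in I$.

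Each piece contains finitely many points of $T_n$. Every nonempty chain in $T_n$ therefore has a least element, found in the first piece it meets. So $T_n$ is a well-stratified subtree. By assumption it has a grading $f_n$, which we may take to have values in $(0,1)$. Put
$$w_{\alpha,n}=f_n(a_{\alpha,n})-f_n(a_{\alpha,n+1})>0,$$
and define
$$\ell(y)=\sum_{n\ge1}\ \sum_{\alpha\in I}2^{-n}\,w_{\alpha,n}\,\max\{t_\alpha(y)-2^{-n},\,0\}. \tag{$*$}$$
Every term is nonnegative and nondecreasing in $y$.

**The sum is finite.** Fix $n$ and $y$. If the $(\alpha,n)$ term is nonzero, then $a_{\alpha,n}\le y$. For these $\alpha$, the segments $[a_{\alpha,n+1},a_{\alpha,n}]\subseteq F_\alpha$ are pairwise disjoint intervals of the chain ${\downarrow}y$. The corresponding weights $w_{\alpha,n}$ are therefore lengths of pairwise disjoint subintervals of $(0,1)$, and sum to at most $1$. Hence $\ell(y)\le\sum_{n\ge1}2^{-n}=1$.

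**The sum is continuous on each ${\downarrow}y$.** On ${\downarrow}y$, each term is continuous and bounded by its value at $y$. These bounds have a finite sum. So only countably many of them are nonzero, and the Weierstrass $M$-test applies.

**The sum is strictly increasing.** Let $x<y$. Take the least $\alpha$ such that $B_\alpha$ meets $(x,y]$, and choose $z\in B_\alpha\cap(x,y]$. Then $x\in B_\alpha$, and the infinite interval $(x,z]$ lies in $F_\alpha$. Thus $\alpha\in I$ and
$$t_\alpha(y)\ge\varphi_\alpha(z)>\max\{t_\alpha(x),0\}.$$
For any $n$ with $2^{-n}<t_\alpha(y)$, the $(\alpha,n)$ term is strictly larger at $y$ than at $x$. Hence $\ell(x)<\ell(y)$.

By the intermediate value theorem, $\ell$ maps each segment $[x,y]$ onto $[\ell(x),\ell(y)]$. So $\ell$ is a continuous grading. $\blacksquare$
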